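\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}

\def\field{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\fa{\mathfrak{a}}
\def\fd{\mathfrak{d}}
\def\fm{\mathfrak{m}}
\def\eps{\varepsilon}

\begin{document}

\title{The Harbourne--Huneke containment for arbitrary points in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harbourne and Huneke conjectured that $I^{(3r)} \subset M^{2r}I^r$ for every ideal $I$ of fat points in $\PP^3$.
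Working in characteristic zero, with no assumption on the number, position or multiplicities of the points,
we prove the first nontrivial case, $I^{(6)} \subset M^4I^2$. For arbitrary $r$ we prove the conjecture in all degrees
whose remainder modulo $r$ is at most $r/3$. For fat points in $\PP^N$, $N \geq 3$, we obtain
$I^{(Nr)} \subset M^{j}I^r$ with $j = \lfloor (2-2/N)r \rfloor + 1$, for all $r$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\field$ is a field of characteristic zero, $\field[\PP^N] = \field[x_0,\dots,x_N]$ and $M = (x_0,\dots,x_N)$.
Extending $\field$ does not affect containments of ideals, so we take it algebraically closed.
A nonempty finite set $Z = \{p_1,\dots,p_n\} \subset \PP^N$ and positive integers $m_1,\dots,m_n$ determine a \emph{fat points ideal} $I$
and its \emph{symbolic powers}
$$I = \bigcap_{i=1}^n \fm_{p_i}^{m_i}, \qquad I^{(m)} = \bigcap_{i=1}^n \fm_{p_i}^{m m_i},$$
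where $\fm_p$ is the ideal (or the ideal sheaf) of the point $p$. We write $\cI$ for the sheaf associated with $I$,
and $\cI_T$ for the ideal sheaf of a reduced subscheme $T$.

One always has $I^{(Nr)} \subset I^r$, by \cite{ELS} and \cite{HoHu}. The following strengthening is Conjecture 2.1 in \cite{HaHu}.

\begin{conjecture}
\label{conj}
Every fat points ideal in $\field[\PP^N]$ satisfies $I^{(Nr)} \subset M^{(N-1)r}I^r$ for all $r \geq 1$.
\end{conjecture}

For $r=1$ this follows from Euler's formula. Question 4.2.3 in \cite{HaHu} asks more generally whether
$I^{(r(m+N-1))} \subset M^{(N-1)r}(I^{(m)})^r$. The results closest to ours are collected below.

\begin{theorem}
\label{known}
Let $I$ be the radical ideal of a finite set of points in $\PP^N$.
\begin{itemize}
\item
Conjecture \ref{conj} holds if the points are general (\cite{HaHu} for $N=2$, \cite{Dum1} for $N=3$, \cite{Mal} for all $N$).
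\item
For general points in $\PP^3$ also $I^{(3r-2)} \subset M^{2r-2}I^r$ and $I^{(3r-1)} \subset M^{2r-1}I^r$ (\cite{Dum2}).
\item
For arbitrary points and $N \geq 2$ one has $I^{(r(m+N-1))} \subset M^r (I^{(m)})^r$. In particular the conjectured containment holds for $N=2$ (\cite{BHM}).
\end{itemize}
\end{theorem}

The inequalities of Chudnovsky and Demailly, which follow from these conjectural containments by comparing initial degrees,
are now known for arbitrary points \cite{HS}. They do not give back the containments, since an ideal of special points
may have generators far above its initial degree. For arbitrary points and $N \geq 3$, the best exponent of $M$ that we know of in the literature is
the exponent $r$ of \cite{BHM}. Our main result reaches the conjectured exponent $2r$ in $\PP^3$ in several cases.

\begin{theorem}
\label{main}
Let $I$ be any fat points ideal in $\field[\PP^N]$, and let $r, m \geq 1$.
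\begin{enumerate}
\item[(a)]
If $N=3$, then $I^{(6)} \subset M^4I^2$.
\item[(b)]
If $N=3$ and the remainder of $d$ modulo $r$ is at most $r/3$, then $(I^{(3r)})_d \subset M^{2r}I^r$.
\item[(c)]
If $N=3$ and $r$ divides $d$, then $(I^{(r(m+2))})_d \subset M^{2r}(I^{(m)})^r$.
\item[(d)]
If $N \geq 3$, then $I^{(Nr)} \subset M^jI^r$ for $j = \lfloor (2-2/N)r \rfloor + 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (b) and (d) are Proposition \ref{caseall}, part (c) is Proposition \ref{casem}, and part (a) is Proposition \ref{casetwo}.
\end{proof}

\begin{remark}
The ideal of one point shows that the exponents of $M$ in (a), (b) and (c) cannot be raised.
We do not prove Conjecture \ref{conj} in full. In $\PP^3$ we leave open the degrees whose remainder modulo $r$ exceeds $r/3$, for $r \geq 3$.
For $N \geq 4$ the exponent in (d) is smaller than the conjectured one.
\end{remark}

Our starting point is the method of \cite[Section 5]{BHM}, which builds on \cite{EV} and \cite{ELS}. One removes $r$-th powers from a form $f \in I^{(Nr)}$,
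bounds the degrees of generators of the multiplier ideal of $f^{1/r}$, and applies subadditivity. Lowering the exponent $1/r$ improves the bound, but the
multiplier ideal may then stop vanishing at some points of $Z$. We show that these points can be put back without raising the regularity.
In general we do this with the ideal of a suitable subset of the lost points. For $r=2$ we use ideals of partial derivatives of $f$,
a familiar device in Severi-type theorems on singular points of hypersurfaces (cf.\ \cite[Section 2]{Laz2}).

We now recall what is needed about multiplier ideals. Let $\fa_1,\dots,\fa_s$ be nonzero ideal sheaves on $\PP^N$ and let $c_1,\dots,c_s \geq 0$ be rational.
For a divisorial valuation $v$ let $A(v)$ be its log discrepancy. A germ $g$ at a point $x$ lies in the \emph{multiplier ideal}
$\cJ(\fa_1^{c_1}\cdots\fa_s^{c_s})$ if and only if
\begin{equation}
\label{val}
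v(g) > \sum c_i v(\fa_i) - A(v)
\end{equation}
for every $v$ whose center contains $x$. A form $f$ is identified here with the ideal sheaf it generates.
For an irreducible subvariety $W$, the \emph{log canonical threshold} $\lct_W(f)$ is the infimum of $A(v)/v(f)$ over all $v$ whose center contains $W$.
If $D$ is an effective $\QQ$-divisor, log canonical at the generic point of $W$, and some $v$ with center $W$ has $v(D)=A(v)$, then $W$ is called
an \emph{lc center} of $D$.

\begin{proposition}
\label{facts}
Let $\cJ = \cJ(\fa_1^{c_1}\cdots\fa_s^{c_s})$.
\begin{enumerate}
\item
If each $\fa_i(d_i)$ is globally generated and $t+N+1 > \sum c_id_i$, then $H^j(\cJ(t)) = 0$ for all $j>0$.
\item
If $\sum c_i \ord_p(\fa_i) \geq m+N-1$, then $\cJ \subset \fm_p^m$.
\item
For every nonzero ideal sheaf $\fa$ and all small $\eta>0$ we have $\cJ(\fa_1^{c_1}\cdots\fa_s^{c_s}\fa^\eta) = \cJ$.
\item
If $f$ is a nonzero form and $J = \bigoplus_t H^0(\cJ(f^{1/r})(t))$, then $f \in J^r$.
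\end{enumerate}
\end{proposition}

\begin{proof}
Statement (1) is Nadel vanishing \cite[Section 9.4]{Laz}. For (2) take $v=\ord_p$ in \eqref{val}.
Statement (3) holds because it suffices to test \eqref{val} on the finitely many divisors of one log resolution.
For (4), subadditivity \cite{DEL} on $\mathbb{A}^{N+1}$ places $f$ in the $r$-th power of the multiplier ideal of $f^{1/r}$ on $\mathbb{A}^{N+1}$.
That ideal is homogeneous. Away from the origin it is the pullback of $\cJ(f^{1/r})$, since the projection to $\PP^N$ is smooth. Hence it is contained in $J$.
\end{proof}

\section{Bounds for regularity}

A sheaf $\cF$ is \emph{$k$-regular} if $H^i(\cF(k-i))=0$ for all $i>0$. If $\cF$ is a $k$-regular ideal sheaf, then by Mumford's theorem $\cF(k)$ is
globally generated and the ideal $\bigoplus_t H^0(\cF(t))$ is generated in degrees at most $k$.

Call a nonzero form \emph{$r$-free} if all its irreducible factors have multiplicity less than $r$.
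For such a form $f$ we look for a sheaf $\cF$ of small regularity with
\begin{equation}
\label{between}
\cJ(f^{1/r}) \subset \cF \subset \cI.
\end{equation}

\begin{lemma}
\label{regular}
Let $N \geq 3$ and $k \geq 0$, let $f$ be an $r$-free form of degree $d$, and let $\xi \in (0,1/r]$ be rational with $\xi d < k+2$. Put $\cG = \cJ(f^\xi)$.
Let $\cF \subset \cG$ be an ideal sheaf such that $\cG/\cF$ is supported in dimension at most one and
$$H^1(\cF(k-1)) = 0, \qquad H^1\big((\cG/\cF)(k-2)\big) = 0.$$
Then $\cF$ is $k$-regular.
\end{lemma}

\begin{proof}
For $2 \leq i \leq N-1$ we have $(k-i)+N+1 \geq k+2 > \xi d$, so $H^i(\cG(k-i))=0$. Also $H^{i-1}((\cG/\cF)(k-i))=0$, and therefore $H^i(\cF(k-i))=0$.
Since $f$ is $r$-free, the scheme defined by $\cG$ has codimension at least two, and so has the scheme defined by $\cF$.
Thus $H^N(\cF(k-N)) = H^N(\cO(k-N)) = 0$.
\end{proof}

\begin{proposition}
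\label{regall}
Let $N \geq 3$, let $f \in I^{(Nr)}$ be an $r$-free form of degree $d$, and let $k$ be an integer with
$$\frac{d}{r} \leq k+3-\frac{2}{N}.$$
Then some $k$-regular sheaf $\cF$ satisfies \eqref{between}.
\end{proposition}

\begin{proof}
Put $\delta = d/r$. The degree of $f$ is at least its order at a point, so $\delta \geq N$ and $k \geq 1$.
By Proposition \ref{facts}(2) we have $\cJ(f^{1/r}) \subset \cI$. If $\delta < k+2$, then $\cJ(f^{1/r})$ is itself $k$-regular by Nadel vanishing and Lemma \ref{regular}.

Suppose that $\delta \geq k+2$. The number $y_0 = (\delta-k-2)/\delta$ satisfies $0 \leq Ny_0 \leq (N-2)/\delta$.
Since $\delta \geq N$ and $\delta > k+1$, a rational number $y$ slightly larger than $y_0$ satisfies
\begin{equation}
\label{choice}
(1-y)\delta < k+2, \qquad Ny < 1, \qquad Ny(k+1) < N-2.
\end{equation}
Put $\xi = (1-y)/r$ and $\cG = \cJ(f^\xi)$. If $m_i \geq 2$, then
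$$\xi \ord_{p_i}(f) \geq (1-y)Nm_i > (N-1)m_i \geq m_i+N-1,$$
so $\cG \subset \fm_{p_i}^{m_i}$. Let $Z_1$ be the set of points of $Z$ at which $\cG$ is the unit ideal. All of them have multiplicity one,
and $\cG \cap \cI_{Z_1} \subset \cI$.

Consider the evaluations at the points of $Z_1$ as linear functionals on forms of degree $k$, and choose a subset $Z' \subset Z_1$ giving a basis of their span.
Then $Z'$ has two properties:
\begin{itemize}
\item
$H^1(\cI_{Z'}(k))=0$, so $\cI_{Z'}$ is $(k+1)$-regular and $\cI_{Z'}(k+1)$ is globally generated;
\item
a form of degree $k$ vanishing on $Z'$ vanishes on all of $Z_1$.
\end{itemize}
Define
$$\cF = \cJ\big(f^\xi \, \cI_{Z'}^{\,Ny}\big).$$
Outside $Z'$ this sheaf equals $\cG$. Let $p \in Z'$. Since $\xi\ord_p(f)+Ny \geq N$, we have $\cF \subset \fm_p$.
On the other hand, $\xi v(f) < A(v)$ for every $v$ whose center contains $p$, and $Ny<1$. So \eqref{val} shows that the stalk $\cF_p$ contains the maximal ideal.
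Hence $\cF = \cG \cap \cI_{Z'}$. In particular $\cF$ contains $\cJ(f^{1/r})$ and has finite colength in $\cG$.

By \eqref{choice} we have $\xi d + Ny(k+1) < k+N$, so Nadel vanishing gives $H^1(\cF(k-1))=0$. By Lemma \ref{regular}, $\cF$ is $k$-regular.
It is therefore generated by forms of degree $k$. These vanish on $Z'$, hence on $Z_1$. Thus $\cF \subset \cG \cap \cI_{Z_1} \subset \cI$.
\end{proof}

When $r$ divides the degree, a weaker assumption on the multiplicities is enough.

\begin{proposition}
\label{regm}
Let $N=3$ and let $f$ be an $r$-free form of degree $r(k+2)$ with $\ord_{p_i}(f) \geq r(m_i+2)$ for all $i$.
Then some $k$-regular sheaf $\cF$ satisfies \eqref{between}.
\end{proposition}

\begin{proof}
Note that $k \geq 1$. Choose a small rational $\eta>0$, then a rational $\eps>0$ small relative to $\eta$, and put $\cF = \cJ(f^{1/r-\eps}\,\cI_Z^\eta)$.
Parts (3) and (2) of Proposition \ref{facts} give \eqref{between}, and part (1) gives $H^1(\cF(k-1))=0$.
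As $\cF$ has finite colength in $\cJ(f^{1/r-\eps})$, Lemma \ref{regular} applies.
\end{proof}

For $N=3$ and $r=2$, Proposition \ref{regall} gives the bound we need only in even degrees. The odd degrees require two lemmas on curves.

\begin{lemma}
\label{four}
Let $f$ be a squarefree form on $\PP^3$ and let $W$ be an irreducible curve with $\ord_W(f)=4$ and $\lct_W(f) \geq 6/13$.
Then the third partial derivatives of $f$ generate the maximal ideal of $\cO_{\PP^3,W}$, and one of the following holds:
\begin{itemize}
\item
$\lct_W(f) = 1/2$;
\item
$\lct_W(f) = 7/15$, and exactly one divisor over $\PP^3$ whose center contains $W$ attains this threshold. Its center is $W$.
\end{itemize}
\end{lemma}

\begin{proof}
The ring $\cO_{\PP^3,W}$ is regular of dimension two. In a regular system of parameters $x,y$, the leading form $f_4$ of $f$ is a binary quartic over $\field(W)$.
Let $v_{a,b}$ be the monomial valuation with weights $a,b$, so that $A(v_{a,b})=a+b$.

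Suppose first that all roots of $f_4$ have multiplicity at most two. Blow up the maximal ideal. In the log pullback of $\frac12\{f=0\}$ the exceptional curve has coefficient one,
and the rest of the divisor restricts to it with coefficients at most one. By inversion of adjunction, $\lct_W(f)=1/2$.

Otherwise $f_4$ has a root of multiplicity at least three, which is defined over $\field(W)$. So we may assume that $f_4$ is a scalar multiple of $x^4$ or of $x^3y$.
In the first case $v_{5,4}(f) = 20$, so $\lct_W(f) \leq 9/20 < 6/13$, which is excluded.
In the second case, if $y^5$ does not occur in $f$, then $v_{3,2}(f) = 11$, so $\lct_W(f) \leq 5/11 < 6/13$, which is excluded too.

Thus the Newton polygon of $f$ has vertices $(0,5)$, $(3,1)$ and possibly one more vertex $(l,0)$ with $l \geq 5$.
Its compact edges have no interior lattice points, so $f$ is nondegenerate and has a toric log resolution. Moreover
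$$v_{a,b}(f) \leq \min\{3a+b,\,5b\} \leq \tfrac57(3a+b) + \tfrac27 \cdot 5b = \tfrac{15}{7}(a+b),$$
with equality throughout exactly when $a:b = 4:3$. Since $f$ is squarefree, the log pullback of $\frac{7}{15}\{f=0\}$ to this resolution has one component of coefficient one,
and all its other coefficients are smaller. This is the second alternative.

In both cases $f_4$ is not a fourth power, so its third partial derivatives span the linear forms in $x,y$. By Euler's formula the third partial derivatives
of the form $f$ generate an ideal containing those of lower order. The first assertion now follows from Nakayama's lemma.
\end{proof}

The next lemma is an instance of the positivity underlying Kawamata's subadjunction.
A point of multiplicity greater than two on an lc center gives vanishing one degree below the usual range.

\begin{lemma}
\label{center}
Let $t$ be an integer and let $D$ be an effective $\QQ$-divisor of degree $t+4$ on $\PP^3$. Let the curve $W$ be an lc center of $D$, and assume that only one
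divisor over $\PP^3$ whose center contains $W$ satisfies $v(D)=A(v)$. Suppose that there is a point $p \in W$ such that $D$ is log canonical at $p$,
the point $p$ is not an lc center, and $\ord_p(D)>2$. Then there is an ideal sheaf $\cG_W$ such that
\begin{itemize}
\item
$\cJ(D) \subset \cG_W \subset \cJ(cD)$ for all $0<c<1$;
\item
$\cG_W$ is the unit ideal at the generic point of $W$;
\item
$\cG_W/\cJ(D)$ is supported on $W$, and $H^1\big((\cG_W/\cJ(D))(t)\big)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The curve $W$ is the minimal lc center through $p$, so it is normal, hence smooth, at $p$ \cite[Theorem 1.6]{Kaw}.
Choose a plane $\Pi$ meeting $W$ transversally at $p$. Let $\mu \colon Y \to \PP^3$ be a common log resolution of $D$, $\Pi$, $\cI_W$ and $\fm_p$, and write
$K_Y+\Delta = \mu^*(K_{\PP^3}+D)$. Let $S$ be the component of $\Delta$ with coefficient one and image $W$. Put $B = (\Delta-S)|_S$ and
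$$\cG_W = \mu_*\cO_Y(S-\lfloor \Delta \rfloor).$$
Since $\cJ(D) = \mu_*\cO_Y(-\lfloor\Delta\rfloor)$, the first two properties are immediate.
Local vanishing \cite[Theorem 9.4.1]{Laz} says that $R^1\mu_*\cO_Y(-\lfloor\Delta\rfloor)=0$, so
$$\cG_W/\cJ(D) = \mu_*\cO_S(-\lfloor B\rfloor).$$
Let $\pi \colon S \to \widetilde W$ be the induced map to the normalization of $W$, and let $F = \pi^*p$.
At the generic point of $W$ the quotient $\cG_W/\cJ(D)$ is $\field(W)$. Hence $\pi_*\cO_S(-\lfloor B\rfloor)$ has rank one, and its local sections are rational functions on $W$.

If a component of $B$ had coefficient at least one, blowing it up in $Y$ would give a divisor other than $S$ with $v(D) \geq A(v)$.
By our assumptions the center of such a divisor is neither $W$ nor $p$. Therefore
\begin{equation}
\label{small}
\text{components of $B$ which dominate $W$ or lie over $p$ have coefficients less than one.}
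\end{equation}

Choose a rational $\theta \in (0,1)$ with $\ord_p(D)+1-\theta \geq 3$, and put $\Delta' = \Delta+(1-\theta)\mu^*\Pi$.
By the Koll\'ar--Shokurov connectedness lemma \cite[Theorem 1.4]{Kaw}, the union of the components of $\Delta'$ with coefficient at least one has
connected intersection with $\mu^{-1}(p)$. This union contains $S$ and the divisor of the valuation $\ord_p$.
So $S$ meets another such component at a point over $p$. Thus
$(\Delta'-S)|_S$, which equals $B+(1-\theta)F$ near $F$, has a component of coefficient at least one meeting $F$.
By \eqref{small} that component does not dominate $W$. Hence
\begin{equation}
\label{big}
\text{some component of $B+(1-\theta)F$ lying over $p$ has coefficient at least one.}
\end{equation}

A rational function on $W$ of order $l$ at $p$ is a section of $\pi_*\cO_S(-\lfloor B-\theta F\rfloor)$ near $p$ exactly when all coefficients of $B-(l+\theta)F$ over $p$
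are less than one. By \eqref{big} this forces $l \geq 0$. By \eqref{small} the function is then a section of the subsheaf $\pi_*\cO_S(-\lfloor B\rfloor)$. So
$$\pi_*\cO_S(-\lfloor B\rfloor) = \pi_*\cO_S(-\lfloor B-\theta F\rfloor).$$

Let $H$ be the pullback to $S$ of a plane. Adjunction gives $K_S+B \equiv tH$, whence
$$tH - \lfloor B-\theta F\rfloor \equiv K_S + \{B-\theta F\} + \pi^*(\theta p).$$
The fractional part $\{B-\theta F\}$ has simple normal crossing support, and $\theta p$ is ample on $\widetilde W$.
Koll\'ar's vanishing theorem \cite[Theorem 10.19]{Kol} states that the direct image of a line bundle numerically equivalent to the sum of $K_S$, a klt boundary and
the pullback of an ample $\QQ$-divisor has no higher cohomology. This gives the last property.
\end{proof}

\begin{proposition}
\label{regtwo}
Let $N=3$ and let $f \in I^{(6)}$ be a squarefree form of odd degree $d=2k+5$.
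Then some $k$-regular sheaf $\cF$ satisfies $\cJ(f^{1/2}) \subset \cF \subset \cI$.
\end{proposition}

\begin{proof}
We have $d \geq 7$, so $k \geq 1$. Put
$$\xi_0 = \frac{k+2}{d} = \frac12-\frac1{2d} \geq \frac37, \qquad D = \xi_0\{f=0\}, \qquad Z_1 = \{p \in Z : \lct_p(f) \geq \xi_0\}.$$
An irreducible curve $W$ meeting $Z_1$ has $\lct_W(f) \geq \xi_0 > 2/5$, so $\ord_W(f) \leq 4$.
If $d \geq 13$ and $\ord_W(f)=4$, then Lemma \ref{four} applies, and the value $7/15$ can occur only for $d=13$ or $d=15$.

\smallskip
\emph{Step 1: definition of $\cF$.}
Call an irreducible curve $W$ meeting $Z_1$ \emph{special} if $d=15$, $\ord_W(f)=4$ and $\lct_W(f)=7/15$. In that case $\xi_0=7/15$, so $W$ is an lc center of $D$.
Let $Z_2$ be the set of points of $Z_1$ lying on a special curve. For $p \in Z_2$ put $W_p=\{p\}$ if $p$ is an lc center of $D$, and otherwise let $W_p$ be a special curve through $p$.
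Let $T$ be the union of all $W_p$. Thus $Z_2=T=\emptyset$ unless $d=15$, and in all cases $T \cap Z_1 = Z_2$.

Choose a small rational $\eta \in (0,1/d)$, and then a rational $\eps>0$ small relative to $\eta$. Put
$$\xi = \xi_0-\eps, \qquad \cG = \cJ(f^\xi), \qquad \cG' = \cJ(f^\xi\,\cI_T^\eta), \qquad \cF = \cG' \cap \cI_{Z_1 \setminus Z_2}.$$
Then $\cG$ is the unit ideal at the points of $Z_1$ and vanishes at the other points of $Z$.
If $m_i \geq 2$, then $6m_i\xi \geq 2m_i \geq m_i+2$, so $\cG \subset \fm_{p_i}^{m_i}$.
The sheaves $\cG'$ and $\cG$ agree outside $T$, and
$$\cJ(D) \subset \cG' \subset \cG \cap \cI_T.$$
The first inclusion follows from Proposition \ref{facts}(3). For the second, each $W_p$ is the center of a valuation $v$ with $\xi_0v(f)=A(v)$,
and then $\xi v(f)+\eta v(\cI_T) \geq A(v)$ for small $\eps$.
Since $\cJ(f^{1/2})$ is contained in $\cJ(D)$ and vanishes on $Z$, we conclude that $\cJ(f^{1/2}) \subset \cF \subset \cI$.

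As $\xi d<k+2$, it remains to check the two vanishings in Lemma \ref{regular}.

\smallskip
\emph{Step 2: $H^1(\cF(k-1))=0$.}
Let $\fd_j$ be the ideal sheaf generated by the partial derivatives of $f$ of order $j$, for $j=3,4$. The sheaf $\fd_j(d-j)$ is globally generated.
The ideal $\fd_j$ has order at least $6-j$ at the points of $Z$, and it is the unit ideal wherever $f$ has order at most $j$. Take $a$ and $b$ from the table
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|c}
d & a & b & (d-3)a+(d-4)b \\ \hline
7,\ 9,\ 11 & 0 & \frac{3}{2d} & \frac{3(d-4)}{2d} \\
13 & \frac{1}{52} & \frac{9}{104} & \frac{101}{104} \\
\geq 15 & \frac1d & 0 & \frac{d-3}{d}
\end{array}
$$
and define
$$\cH = \cJ\big(f^\xi\,\fd_3^{\,a}\,\fd_4^{\,b+3\eps}\big).$$
In every row $3a+2b=3/d$. So $6\xi+3a+2(b+3\eps)=3$, and $\cH$ vanishes on $Z$.
In every row the last entry is less than one. So for small $\eps$
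$$\xi d+(d-3)a+(d-4)(b+3\eps) < k+3,$$
and $H^1(\cH(k-1))=0$. Also $\cH \subset \cG'$. This is clear if $T$ is empty, and for $d=15$ it follows from $\fd_3 \subset \cI_T$ and $a>\eta$.

We claim that every $p \in Z_1 \setminus Z_2$ is an isolated point of the scheme $V$ defined by $\cH$. Let $W$ be an irreducible curve through $p$.
We must show that $\cH$ is the unit ideal at the generic point of $W$. Both $\cG$ and $\fd_4$ are unit ideals there, so this is clear if $a=0$ or $\ord_W(f) \leq 3$.
Suppose that $d \geq 13$ and $\ord_W(f)=4$. By Lemma \ref{four}, $\fd_3$ generates the maximal ideal of the two-dimensional regular local ring $\cO_{\PP^3,W}$.
Hence $v(\fd_3) \leq A(v)/2$ for every $v$ whose center contains $W$, and by \eqref{val} it suffices to show that
$$\frac{\xi_0}{\lct_W(f)}+\frac a2 < 1.$$
If $\lct_W(f)=1/2$, the left side is at most $1-\frac1d+\frac1{2d}$. Otherwise $\lct_W(f)=7/15$, and $d=13$ because $W$ is not special.
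Then the left side equals $\frac{90}{91}+\frac1{104}<1$. This proves the claim.

Since $H^1(\cH(k-1))=0$, every section of $\cO_V(k-1)$ lifts to a form. So for each $p \in Z_1\setminus Z_2$ there is a form of degree $k-1$ which is nonzero at $p$
and belongs to $\cH$ at all other points. This form vanishes on $Z \setminus \{p\}$. It is a section of $\cG'(k-1)$, because $\cH \subset \cG'$ and $\cG'$ is the unit ideal at $p$.
Therefore the map
$$H^0(\cG'(k-1)) \longrightarrow H^0\big((\cG'/\cF)(k-1)\big)$$
is surjective. As $\eta$ is small, Nadel vanishing gives $H^1(\cG'(k-1))=0$. Hence $H^1(\cF(k-1))=0$.

\smallskip
\emph{Step 3: $H^1((\cG/\cF)(k-2))=0$.}
The support of $\cG/\cF$ lies in $T \cup Z_1$, and $\cG'/\cF$ has finite length. So it is enough to prove that $H^1((\cG/\cG')(k-2))=0$.
Each curve $W \subset T$ is special and contains a point $p \in Z_1$ which is not an lc center. At this point $D$ is log canonical and $\ord_p(D) \geq 14/5>2$.
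By Lemma \ref{four}, the assumptions of Lemma \ref{center} hold with $t=k-2$. Consider the natural map
$$\bigoplus_{W} \cG_W/\cJ(D) \longrightarrow \cG/\cG',$$
where $W$ runs over the curves in $T$. It is surjective at the generic point of each $W$, so its cokernel has finite length.
All sheaves involved are supported in dimension at most one, so every twist of this map is surjective on $H^1$.
The vanishing now follows from Lemma \ref{center}.
\end{proof}

\section{Containment results}

\begin{lemma}
\label{contain}
Let $f$ be a form of degree $d \geq rk$. If a $k$-regular sheaf $\cF$ satisfies \eqref{between}, then $f \in M^{d-rk}I^r$.
\end{lemma}

\begin{proof}
The ideal $L = \bigoplus_t H^0(\cF(t))$ is contained in $I$ and is generated in degrees at most $k$. By Proposition \ref{facts}(4) we have $f \in L^r$.
Since $L^r$ is generated in degrees at most $rk$, it follows that $f \in M^{d-rk}L^r$.
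\end{proof}

Next we remove the assumption that $f$ is $r$-free, using the same factorization as \cite{BHM}.

\begin{lemma}
\label{free}
Let $\varphi(m)=Nm$ or $\varphi(m)=m+N-1$. Fix $r$, a residue class modulo $r$, and an integer $0 \leq j \leq (N-1)r$.
Consider the following statement: for every fat points ideal $I$, each form $f$ with degree in the given class and with
$\ord_{p_i}(f) \geq r\varphi(m_i)$ for all $i$ belongs to $M^jI^r$. If this statement holds for $r$-free forms, then it holds for all forms.
\end{lemma}

\begin{proof}
Write $f = g^rh$ with $h$ an $r$-free form, so that $\deg h \equiv \deg f \pmod r$. Put $m_i' = m_i-\ord_{p_i}(g)$.

Suppose that some $m_i'$ is positive, and let $I'$ be the fat points ideal defined by the positive $m_i'$. Then $gI' \subset I$. For these indices
$$\ord_{p_i}(h) \geq r\big(\varphi(m_i)-\ord_{p_i}(g)\big) \geq r\varphi(m_i').$$
So $h \in M^j(I')^r$, and $f \in M^jI^r$.

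Otherwise $e = \min_i(-m_i')$ is nonnegative. The partial derivatives of $g$ of order $e$ lie in $I$, so $g \in M^eI$ by Euler's formula.
For an index $i$ attaining the minimum,
$$\deg h \geq \ord_{p_i}(h) \geq r(m_i+N-1)-r(m_i+e) = r(N-1-e).$$
Thus $f \in M^{re+\deg h}I^r \subset M^{(N-1)r}I^r$.
\end{proof}

\begin{proposition}
\label{caseall}
Let $N \geq 3$ and let $f \in I^{(Nr)}$ be a form of degree $d$. Then $f \in M^jI^r$ for $j = \lfloor(2-2/N)r\rfloor+1$.
If $N=3$ and the remainder of $d$ modulo $r$ is at most $r/3$, then $f \in M^{2r}I^r$.
\end{proposition}

\begin{proof}
Since $j \leq 2r \leq (N-1)r$, Lemma \ref{free} allows us to assume that $f$ is $r$-free. Put
$$k = \Big\lceil \frac dr-3+\frac2N \Big\rceil.$$
Then $d-rk > (2-2/N)r$, so $d-rk \geq j$. In the situation of the second assertion $k = \lfloor d/r\rfloor-2$, so $d-rk \geq 2r$.
By Proposition \ref{regall} and Lemma \ref{contain} we have $f \in M^{d-rk}I^r$, which gives both assertions.
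\end{proof}

\begin{proposition}
\label{casem}
Let $N=3$ and let $f \in I^{(r(m+2))}$ be a form of degree divisible by $r$. Then $f \in M^{2r}(I^{(m)})^r$.
\end{proposition}

\begin{proof}
We have $\ord_{p_i}(f) \geq r(mm_i+2)$, and $I^{(m)}$ is the fat points ideal with multiplicities $mm_i$.
So it suffices to prove the statement in Lemma \ref{free} for the second choice of $\varphi$, the residue class of zero and $j=2r$.
For $r$-free forms that statement follows from Proposition \ref{regm} and Lemma \ref{contain}.
\end{proof}

\begin{proposition}
\label{casetwo}
Every fat points ideal in $\field[\PP^3]$ satisfies $I^{(6)} \subset M^4I^2$.
\end{proposition}

\begin{proof}
Let $f \in I^{(6)}$ be a form. If its degree is even, use Proposition \ref{caseall}.
If its degree is odd, Lemma \ref{free} allows us to assume that $f$ is squarefree, of degree $2k+5$ for some $k$.
Then Proposition \ref{regtwo} and Lemma \ref{contain} give $f \in M^5I^2 \subset M^4I^2$.
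\end{proof}

\end{document}
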